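\documentclass[12pt]{amsart}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\ud}{\overline{\delta}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
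\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\title[Typically Bounding Brauer Groups and Isogeny Classes]{Typically Bounding Brauer Groups and Isogeny Classes of Abelian Varieties and K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $X_0$ be an abelian variety or a K3 surface over $\Qb$, and consider all varieties $X$ over all number fields $L$ which are geometrically isogenous to $X_0$. We prove unconditionally that, once the degree $[L:\Q]$ is kept out of a suitable set of arbitrarily small upper density, these varieties fall into finitely many $\Qb$-isomorphism classes and the groups $\Br(\Xb)^{G_L}$ have bounded order. Earlier results of this kind require the degree to be bounded. We also show that the degrees in which such a Brauer group can have order above $y$ have upper density at most $(\log y)^{-\eta+o(1)}$, where $\eta=0.086\ldots$ is the Erd\H{o}s--Ford--Tenenbaum constant, and that this exponent is attained for every K3 surface of Picard rank $20$.
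\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Bounds on Brauer groups and isogeny classes}
Let $X_{/L}$ be an abelian variety or a K3 surface over a number field $L$. The transcendental part of its Brauer group embeds in $\Br(\Xb)^{G_L}$, the group of Galois-invariant classes on $\Xb:=X_{\Qb}$. In 2008, Skorobogatov and Zarhin \cite{SZ08} proved that $\Br(\Xb)^{G_L}$ is finite. Behind their result stands the work of Faltings \cite{Fal83} on isogeny classes of abelian varieties.

It is expected that these finiteness statements are uniform when the degree of $L$ is fixed. Conjectures of Coleman, Shafarevich and V\'arilly-Alvarado predict that only finitely many endomorphism rings, N\'eron--Severi lattices and Brauer groups occur in a given degree and dimension; see \cite{OSZ21} for their statements and the relations among them. The conjectures are open, but a good deal is known when the underlying geometric object is held fixed. For example, Orr and Skorobogatov proved the following, which we state for number fields.

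\begin{theorem*}[Theorem C \cite{OS18}]
Let ${X_0}_{/K}$ be a K3 surface, or an abelian variety satisfying the Mumford--Tate conjecture. For each $d\in\Z^+$, the order of $\Br(\Xb)^{G_L}$ is bounded as $X_{/L}$ runs over the forms of $X_0$ with $[L:K]\leq d$.
\end{theorem*}

For abelian varieties, the isogeny estimates of Masser and W\"ustholz \cite{MW93} imply that a geometric isogeny class has finitely many members definable in bounded degree, and Gaudron and R\'emond \cite{GR23} bound the Brauer group in terms of the dimension, the height and the degree. Valloni \cite{Val22} proved finiteness in bounded degree for the isogeny class of a K3 surface whose transcendental lattice has no Hodge endomorphisms besides $\Z$.

All of these bounds grow with the degree, and they must: if $\dim X\geq 2$ then $\Br(\Xb)$ is infinite, and each of its elements is fixed over some number field. Our aim is to determine \textit{how often} the growth takes place.

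\subsection{Letting the degree vary}
The corresponding question for torsion points was taken up by Bourdon, Clark and Pollack \cite{BCP17} for CM elliptic curves. Clark, Milosevic and Pollack \cite{CMP18} then called torsion \textit{typically bounded} on a family if it is bounded away from a set of degrees of arbitrarily small upper density, and they proved the following.

\begin{theorem*}[\cite{CMP18}]
For each $g\in\Z^+$, torsion is typically bounded on the family of $g$-dimensional CM abelian varieties over number fields. It is not typically bounded on the family of all $g$-dimensional abelian varieties over number fields.
\end{theorem*}

To ask the same question about Brauer groups, let $\cF$ be a family of varieties over number fields and put
\[
B_\cF(d):=\sup_{X_{/L}\in\cF,\ [L:\Q]=d}\#\Br(\Xb)^{G_L},
\]
with the value $1$ if there is no such $X_{/L}$. Some restriction on $\cF$ is needed. Indeed, let $\ell$ be a prime. The curve $X_0(\ell^2)$ has a rational cusp, so Riemann--Roch and Hilbert irreducibility give it infinitely many points of each large degree $d$, as in the proof of Theorem 1.7 \cite{CMP18}. All but finitely many of these points yield a non-CM elliptic curve $E_{/L}$ with $[L:\Q]=d$ for which $E[\ell]$ is a sum of two Galois-stable lines. Projection onto one of the lines is a nonzero invariant element of $\End(E[\ell])/\F_\ell\cong\Br(\overline{E}\times\overline{E})[\ell]$. Thus $B_\cF(d)\to\infty$ when $\cF$ consists of all abelian surfaces.

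We will show that each geometric isogeny class behaves in the opposite way. Write
\[
\Lambda(X):=\begin{cases}H_1(X(\C),\Z)&\text{if $X$ is an abelian variety,}\\ H^2(X(\C),\Z(1))&\text{if $X$ is a K3 surface.}\end{cases}
\]
We call two abelian varieties, or two K3 surfaces, \textit{geometrically isogenous} if the rational Hodge structures $\Lambda(X)_\Q$ attached to them are isomorphic. This is the usual notion for abelian varieties. For K3 surfaces it is broader than the usual one, as we do not ask for an isometry. Given $X_0$ over $\Qb$, let
\[
\cI(X_0):=\{X_{/L}:[L:\Q]<\infty,\ X\text{ is geometrically isogenous to }X_0\}.
\]
This family contains every form of $X_0$ over every number field. Here is our main result.

\begin{theorem}\label{main}
Let $X_0$ be an abelian variety or a K3 surface over $\Qb$. For every $\epsilon>0$ there is a set $S\subseteq\Z^+$ of upper density at most $\epsilon$ such that, as $X_{/L}$ runs over the members of $\cI(X_0)$ with $[L:\Q]\notin S$,
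\begin{enumerate}[1.]
\item the varieties $\Xb$ fall into finitely many isomorphism classes, and
\item the order of $\Br(\Xb)^{G_L}$ is bounded.
\end{enumerate}
\end{theorem}

In particular, within an isogeny class a single finite list of endomorphism rings, N\'eron--Severi lattices and transcendental Brauer groups serves for a proportion $1-\epsilon$ of all degrees. One cannot take $\epsilon=0$, since whatever occurs in degree $d$ occurs in every multiple of $d$. For the same reason, Theorem \ref{main} with $\epsilon<1/d$ implies both conclusions in the fixed degree $d$. It therefore contains the theorem of Orr and Skorobogatov quoted above, with no Mumford--Tate hypothesis, and that of Valloni, with no hypothesis on endomorphisms.

Our constants depend on $X_0$, so we make no claim about the uniformity conjectures themselves. We also do not know whether part 2 holds for all CM K3 surfaces at once.

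\subsection{Strategy of the proof}
Both parts of Theorem \ref{main} will come from one statement about the rings spanned by subgroups of a Galois image. Let $K$ be a number field and let $\rho\colon G_K\to\GL_n(\Zh)$ be continuous. Write $\Gamma$ for its image, $\Gamma_\ell$ for the projection of $\Gamma$ to $\GL_n(\Z_\ell)$, and $\cG_\ell$ for the Zariski closure of $\Gamma_\ell$ in the group scheme $\GL_{n,\Z_\ell}$. We say that $\rho$ satisfies \textit{condition R} if the following hold.
\begin{enumerate}[label={\bfseries R\arabic*:}]
\item The group $\Gamma$ is open in $\prod_\ell\Gamma_\ell$.
\item For every $\ell$, the generic fiber of $\cG_\ell$ is connected and reductive.
\item There is a $c\in\Z^+$ such that for all $\ell>c$ the group scheme $\cG_\ell$ is reductive over $\Z_\ell$, the index $[\cG_\ell(\Z_\ell):\Gamma_\ell]$ is at most $c$, and the weights of a maximal torus of $\cG_{\ell,\Qb_\ell}$ on $\Qb_\ell^n$ have coordinates in $[-c,c]$ for some basis of its character group.
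\end{enumerate}

For a subgroup $U\subseteq\GL_n(\Z_\ell)$, let $\Z_\ell[U]$ be its $\Z_\ell$-span inside the matrix ring $M_n(\Z_\ell)$. If $U$ is open in $\Gamma_\ell$, let $e_\ell(U)$ be the exponent of $\Z_\ell[\Gamma_\ell]/\Z_\ell[U]$. If $H$ is open in $\Gamma$, with projections $H_\ell$, let $e(H):=\prod_\ell e_\ell(H_\ell)$. Finally, put
\[
e_\rho(m):=\max\{e(H):H\subseteq\Gamma\text{ is open and }[\Gamma:H]\text{ divides }m\}.
\]
We will see that these numbers are finite under condition R. Throughout, we set
\[
\eta:=1-\frac{1+\log\log 2}{\log 2}=0.086\ldots.
\]

\begin{theorem}\label{rings}
If $\rho$ satisfies condition R, then for all large $y$ we have
\[
\ud(\{m\in\Z^+:e_\rho(m)>y\})\ll_\rho\frac{\log\log y}{(\log y)^\eta}.
\]
\end{theorem}

The heart of the proof is a divisibility. We will show that if $\ell$ is large and $U\subseteq\Gamma_\ell$ spans a smaller ring than $\Gamma_\ell$, then
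\begin{equation}\label{keydiv}
\Phi_k(\ell)\mid c_1\cdot[\Gamma_\ell:U]\quad\text{for some }k\leq c_1,
\end{equation}
where $\Phi_k$ is the $k$th cyclotomic polynomial and $c_1$ depends only on $\rho$. A lower bound on the index would not be enough, and neither would divisibility by $\ell$, because almost every integer has a large prime factor. By contrast, few integers are divisible by $\Phi_k(\ell)$ for a large prime $\ell$. For $k=1$ this is a theorem of Erd\H{o}s and Wagstaff \cite{EW80}, and the idea of applying it to degrees of number fields is due to \cite{BCP17} and \cite{CMP18}. We obtain \eqref{keydiv} by enclosing $U$ in an algebraic subgroup with boundedly many components; such subgroups were used to estimate degrees of torsion fields by Le Fourn, Lombardo and Zywina \cite{LLZ22}.

Section \ref{images} collects what we need about Galois images, and Section \ref{subgroups} proves \eqref{keydiv}. We deduce Theorem \ref{rings} in Section \ref{partone} and Theorem \ref{main} in Section \ref{parttwo}.

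\subsection{An additional result}
The proof gives a rate for part 2 of Theorem \ref{main}, and the exponent in this rate is best possible.

\begin{theorem}\label{rate}
Let $X_0$ be an abelian variety or a K3 surface over $\Qb$, and let $D_y:=\{d\in\Z^+:B_{\cI(X_0)}(d)>y\}$. For all large $y$,
\[
\ud(D_y)\ll_{X_0}\frac{\log\log y}{(\log y)^\eta}.
\]
If $X_0$ is a K3 surface of Picard rank $20$ or an abelian surface of Picard rank $4$, then the upper and lower densities of $D_y$ are both $(\log y)^{-\eta+o(1)}$ as $y\to\infty$.
\end{theorem}

The same constant $\eta$ governs the integers divisible by $\ell-1$ for a large prime $\ell$, by work of McNew, Pollack and Pomerance \cite{MPP17} and Ford \cite{For17}. We need $\ell+1$ as well, and we need $\ell$ to lie in a progression. We therefore include proofs of the two counting lemmas, which follow the approach of those papers. The lower bound in Theorem \ref{rate} is proved in Section \ref{sharp}.

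\subsection{Definitions and notation}
Number fields are subfields of $\Qb\subseteq\C$, and $G_L:=\Gal(\Qb/L)$. The letters $\ell$ and $p$ denote primes. For $S\subseteq\Z^+$ we write $\ud(S):=\limsup_{x\to\infty}\#(S\cap[1,x])/x$. Note that
\begin{equation}\label{dilate}
\ud(\{m:am\in S\})\leq a\cdot\ud(S)\qquad(a\in\Z^+).
\end{equation}
Reductive group schemes are smooth and have connected fibers. Subalgebras contain $1$.

For an abelian variety or K3 surface $X_{/L}$, let
\[
\Theta(X):=H^2(X(\C),\Z(1))/\NS(\Xb),
\]
a free $\Z$-module. By comparison with \'etale cohomology, $G_L$ acts on $\Lambda(X)\otimes\Zh$ and on $\Theta(X)\otimes\Zh$. The cohomology of $X(\C)$ is torsion-free, so the Kummer sequence gives an isomorphism of $G_L$-modules
\begin{equation}\label{kummer}
\Br(\Xb)\cong\Theta(X)\otimes\Q/\Z.
\end{equation}

\section{Galois Images}\label{images}
Fix $X_0$ as in Theorem \ref{main}. Given a model of $X_0$ over a number field $K$, let $\sigma$ and $\tau$ be the representations of $G_K$ on $\Lambda(X_0)\otimes\Zh$ and $\Theta(X_0)\otimes\Zh$. Let $\cO$ be the ring of endomorphisms of $\Lambda(X_0)$ which commute with all endomorphisms of the Hodge structure $\Lambda(X_0)_\Q$. This Hodge structure is polarizable, so $\cO_\Q$ is a semisimple algebra. By the double centralizer theorem, the $\cO_\Q$-linear endomorphisms of $\Lambda(X_0)_\Q$ are exactly the Hodge endomorphisms.

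The following theorem assembles results of Faltings, Serre, Wintenberger, and Cadoret and Moonen.

\begin{theorem}\label{input}
There is a model of $X_0$ over a Galois number field $K/\Q$ such that $G_K$ acts trivially on $\NS(\overline{X}_0)$ and the following hold.
\begin{enumerate}[1.]
\item The representation $\rho:=\sigma\oplus\tau\oplus\mathbf{1}$ satisfies condition R.
\item There is an $M_1\in\Z^+$ with $M_1\cO\subseteq\Z_\ell[\sigma_\ell(G_K)]$ for all $\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each property used below holds for all sufficiently large $K$, so we may take $K$ to be Galois. We first check part 2, and condition R for $\sigma$.

Suppose $X_0$ is an abelian variety. Serre proved that over some number field the image of $\sigma$ is the product of its $\ell$-adic images \cite{Ser13}, and this gives R1 over every larger number field. Condition R2 is due to Faltings and Serre; see Section 2 of \cite{Zyw19}. For large $\ell$ the scheme $\cG_\ell$ is reductive and the index $[\cG_\ell(\Z_\ell):\Gamma_\ell]$ is bounded, by work of Serre and Wintenberger \cite{Win02}; see Theorem 1.1 \cite{Zyw19}. Serre also showed that some Frobenius element generates a Zariski dense subgroup of a maximal torus for all but one $\ell$; see again Section 2 of \cite{Zyw19}. The character group of this torus is the group generated by the Frobenius eigenvalues, and the weights are the eigenvalues. These do not depend on $\ell$, which completes R3. Lastly, Faltings showed that $\Z_\ell[\sigma_\ell(G_K)]$ has finite index in $\cO\otimes\Z_\ell$ for all $\ell$, with equality for almost all $\ell$ \cite{Fal83} \cite{Del85}. This is part 2.

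Suppose $X_0$ is a K3 surface, and let $\mathbf{G}$ be the Mumford--Tate group of $\Lambda(X_0)$, a connected reductive group over $\Q$. By Theorem B \cite{CM20}, the image of $\sigma$ is an open subgroup of $\mathbf{G}(\mathbb{A}_f)$. So $\cG_\ell$ is the base change to $\Z_\ell$ of the closure of $\mathbf{G}$ in $\GL(\Lambda(X_0))$, and $\Gamma_\ell=\cG_\ell(\Z_\ell)$ for almost all $\ell$. Condition R follows. By the double centralizer theorem, any Zariski dense subgroup of $\mathbf{G}$ spans the commutant of the Hodge endomorphisms. Thus $\Z_\ell[\sigma_\ell(G_K)]$ has finite index in $\cO\otimes\Z_\ell$ for each $\ell$, and some finite subset of $\mathbf{G}(\Q)$ spans $\cO_\Q$. For almost all $\ell$ this subset lies in $\cG_\ell(\Z_\ell)$ and spans $\cO\otimes\Z_\ell$. This is part 2.

Finally, $\tau$ is a quotient of $\sigma$ in the K3 case. In the abelian case it is a quotient of $\bigwedge^2\sigma^\vee$ twisted by the multiplier character of a polarization. Either way, $\tau_\ell$ comes from an algebraic representation of the monodromy group of $\sigma_\ell$, defined over $\Z_\ell$ for large $\ell$, and each of its weights is a signed sum of at most four weights of $\sigma_\ell$. So $\rho$ satisfies condition R because $\sigma$ does.
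\end{proof}

\section{Subgroups of the Galois Image}\label{subgroups}
In this section and the next, $\rho\colon G_K\to\GL_n(\Zh)$ is any representation satisfying condition R. Constants may depend on $\rho$ but not on $\ell$.

\subsection{The ring spanned by a reductive group}\label{span}
Let $\ell>\max(2c,n)$, and let $W$ be the ring of integers of the maximal unramified extension of $\Q_\ell$. Let $\cA_\ell\subseteq M_n(\Z_\ell)$ be the $\Z_\ell$-algebra generated by $\Lie\cG_\ell$.

Over $W$ the group scheme $\cG_\ell$ is split. Choose a maximal torus $\cT$, with coordinates as in R3, and root subgroups $x_\alpha(t)=\exp(tX_\alpha)$. Then $\Lie\cG_{\ell,W}$ is spanned by $\Lie\cT$ and the nilpotent matrices $X_\alpha$. Multiplying the negative root subgroups, $\cT$ and the positive root subgroups gives an open subscheme $\Omega\subseteq\cG_{\ell,W}$, the big cell.

\begin{lemma}\label{liespan}
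The ring $\cA_\ell\otimes W$ is the $W$-span of $\cG_\ell(W)$. In particular, $\Z_\ell[\Gamma_\ell]\subseteq\cA_\ell$.
\end{lemma}

\begin{proof}
The big cell is dense in the special fiber, so every element of $\cG_\ell(W)$ is a product of two elements of $\Omega(W)$. Hence the span of $\cG_\ell(W)$ is the $W$-algebra generated by $\cT(W)$ and the groups $x_\alpha(W)$. As $\ell>n$, the finite series for $\exp$ and $\log$ show that $x_\alpha(W)$ and $X_\alpha$ generate the same $W$-algebra.

Let $p_\chi$ be the projectors onto the weight spaces of $\cT$ in $W^n$. Both $\cT(W)$ and $\Lie\cT$ lie in $\bigoplus_\chi Wp_\chi$, and both separate the distinct weights modulo $\ell$; for $\Lie\cT$ this uses $\ell>2c$. By Nakayama's lemma, each generates the whole algebra $\bigoplus_\chi Wp_\chi$. This proves the first claim, and the second follows since $W$ is faithfully flat over $\Z_\ell$.
\end{proof}

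\subsection{Indices in finite reductive groups}

\begin{lemma}\label{cyclo}
There is a constant $C=C(n)$ with the following property. Let $\ell>C$, let $G$ be a connected reductive group over $\F_\ell$ of dimension at most $n^2$, and let $P\subsetneq G$ be a smooth connected closed subgroup. Then $\Phi_k(\ell)$ divides $[G(\F_\ell):P(\F_\ell)]$ for some $k\leq C$.
\end{lemma}

\begin{proof}
Let $R_u(P)$ be the unipotent radical of $P$. By Lang's theorem and the order formula for finite reductive groups (Section 2.9 of \cite{Car85}), $\#P(\F_\ell)$ is a power of $\ell$ times $f_P(\ell)$, where $f_P$ is a product of cyclotomic polynomials whose degree is the dimension of a Borel subgroup of $P/R_u(P)$. The same holds for $G$.

We have $\deg f_P<\deg f_G$. Indeed, if $B_P$ and $B_G$ are Borel subgroups of $P$ and $G$, then
\[
\deg f_P=\dim B_P-\dim R_u(P)\leq\dim B_G=\deg f_G.
\]
Equality would make $P$ both parabolic and reductive, and then $P=G$.

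Comparing the prime-to-$\ell$ parts of the two orders gives $f_P(\ell)\mid f_G(\ell)$. Only finitely many products of cyclotomic polynomials have degree at most $n^2$. So for $\ell$ large in terms of $n$, division with remainder shows that $f_P$ divides $f_G$ in $\Z[x]$. The quotient is a nonconstant product of cyclotomic polynomials of degree at most $n^2$, and its value at $\ell$ divides the index.
\end{proof}

\subsection{Uniform index divisibility}
We can now prove \eqref{keydiv}.

\begin{lemma}\label{divis}
There is a $c_1\in\Z^+$ such that for all $\ell>c_1+1$ the following hold.
\begin{enumerate}[1.]
\item If $U\subseteq\Gamma_\ell$ is open and $\Z_\ell[U]\neq\cA_\ell$, then $\Phi_k(\ell)\mid c_1[\Gamma_\ell:U]$ for some $k\leq c_1$.
\item We have $\Z_\ell[\Gamma_\ell]=\cA_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 2 follows from part 1 with $U=\Gamma_\ell$, because $\Phi_k(\ell)\geq\ell-1$. For part 1, let $\ell$ be large and let $G$ be the special fiber of $\cG_\ell$.

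Fix a $\Z_\ell$-basis of $\cA_\ell$. By Lemma \ref{liespan}, the coordinates of a point of $\cG_\ell$ in this basis are regular functions on the generic fiber which are integral on $\cG_\ell(W)$. Since $G$ is reduced and each of its $\Fb_\ell$-points lifts to $W$, these functions are regular on $\cG_\ell$. Reducing them gives a multiplicative morphism over $\F_\ell$,
\[
\pi\colon G\to\cA_\ell/\ell\cA_\ell,
\]
where the target is viewed as an affine space. By Lemma \ref{liespan} again, $\pi(G(\Fb_\ell))$ spans $\cA_\ell\otimes\Fb_\ell$.

Let $R$ be the image of $\Z_\ell[U]$ in $\cA_\ell/\ell\cA_\ell$. It is a proper subalgebra by Nakayama's lemma. A subalgebra of a finite-dimensional algebra contains the inverse of each unit lying in it. Hence $P:=\pi^{-1}(R)$, with its reduced structure, is a proper closed subgroup of $G$. The reduction of $U$ lies in $P(\F_\ell)$.

We claim that the number of geometric components of $P$ is bounded independently of $\ell$. Choose $g\in G(\Fb_\ell)$ so that $g\Omega$ meets every component. In the coordinates on $\Omega$ from Section \ref{span}, the map $\omega\mapsto\pi(g\omega)$ has degree less than $n$ in each root coordinate, and its exponents in the torus coordinates lie in $[-c,c]$. Since $R$ is a linear subspace, $P\cap g\Omega$ is an open subset of the zero locus of polynomials of bounded degree in at most $n^2$ variables. The claim follows from B\'ezout's inequality.

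Let $P^\circ$ be the identity component of $P$. The map $\cG_\ell(\Z_\ell)\to G(\F_\ell)$ is onto, so
\[
[G(\F_\ell):P^\circ(\F_\ell)]\quad\text{divides}\quad[P(\F_\ell):P^\circ(\F_\ell)]\cdot[\cG_\ell(\Z_\ell):\Gamma_\ell]\cdot[\Gamma_\ell:U].
\]
The first two factors on the right are bounded. We conclude by applying Lemma \ref{cyclo} to $P^\circ$.
\end{proof}

\subsection{A bound at every prime}
Lemma \ref{divis} tells us at which primes the ring can shrink. The next lemma limits how far it shrinks.

\begin{lemma}\label{poly}
There is a $c_2\in\Z^+$ such that $e_\ell(U)\leq[\Gamma_\ell:U]^{c_2}$ for every prime $\ell$ and every open subgroup $U\subseteq\Gamma_\ell$.
\end{lemma}

\begin{proof}
For each $\ell$, choose a lattice $\fg\subseteq M_n(\Z_\ell)$ in the Lie algebra of the $\ell$-adic Lie group $\Gamma_\ell$ with $\exp(\ell^2\fg)\subseteq\Gamma_\ell$. When $\ell>\max(2c,n)$ we take $\fg=\Lie\cG_\ell$. This is allowed because $\Gamma_\ell$ has index less than $\ell$ in $\cG_\ell(\Z_\ell)$, and so contains all of its pro-$\ell$ subgroups.

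Let $\cA$ be the $\Z_\ell$-algebra generated by $\fg$. The space $\cA\otimes\Q_\ell$ contains an open subgroup of $\Gamma_\ell$. Such a subgroup is Zariski dense in the generic fiber of $\cG_\ell$ by R2, so $\cA\otimes\Q_\ell$ contains $\Gamma_\ell$. Thus $\ell^a\Z_\ell[\Gamma_\ell]\subseteq\cA$ for some $a\geq0$. By Lemma \ref{liespan}, one value of $a$ works for all $\ell$.

Put $m:=[\Gamma_\ell:U]$, and let $q$ be $\ell^2$ times the largest power of $\ell$ not exceeding $m$. Let $Z\in\fg$. The procyclic pro-$\ell$ group $\exp(\ell^2\Z_\ell Z)$ meets $U$ in a subgroup of index at most $m$, so $\exp(qZ)\in U$. Write $\exp(qZ)=1+qY$ with $Y\in M_n(\Z_\ell)$. Then
\[
Z=\sum_{j\geq1}\frac{(-q)^{j-1}}{j}Y^j\in\Z_\ell[Y].
\]
By Cayley--Hamilton, $\Z_\ell[Y]$ is spanned by $1,Y,\ldots,Y^{n-1}$. Since $qY\in\Z_\ell[U]$, we find that $q^nZ\in\Z_\ell[U]$.

The algebra $\cA/\ell\cA$ has dimension at most $n^2$, so it is spanned by products of at most $n^2$ elements of $\fg$. By Nakayama's lemma the same is true of $\cA$. Therefore $q^{n^3}\cA\subseteq\Z_\ell[U]$, and
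\[
e_\ell(U)\leq\ell^a(\ell^2m)^{n^3}.
\]
If $e_\ell(U)>1$ then $m\geq2$, and Lemma \ref{divis} gives $\ell\leq c_1m+1$. The lemma follows.
\end{proof}

\section{Part One of the Proof: Counting the Exceptional Degrees}\label{partone}

\subsection{Multiples of shifted primes}
We use two standard mean value estimates. Let $a=\pm1$, let $f\colon\Z^+\to[0,1]$ be completely multiplicative, and put $\Pi_f(u):=\exp(\sum_{p\leq u}(f(p)-1)/p)$. Then for $u\geq3$ we have, with absolute constants,
\begin{equation}\label{means}
\sum_{r\leq u}f(r)\ll u\,\Pi_f(u)\qquad\text{and}\qquad\sum_{\ell\leq u}f(\ell+a)\ll\frac{u}{\log u}\,\Pi_f(u).
\end{equation}
The first follows from Theorem 01 \cite{HT88}. The second is Pollack's bound for multiplicative functions on sifted sets \cite{Pol20}, applied to the integers which avoid the class $a$ modulo each $p\leq\sqrt u$.

From now on we set $\beta:=1/\log2$ and $z:=\beta/2$. These satisfy $z<1<\beta<2$ and
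\begin{equation}\label{etaid}
\beta-1-\beta\log\beta=-\eta=2z-2-\beta\log z.
\end{equation}

\begin{lemma}\label{EW}
Fix $k\in\Z^+$. For large $t$, the integers divisible by $\Phi_k(\ell)$ for some prime $\ell>t$ have upper density $O((\log t)^{-\eta})$.
\end{lemma}

\begin{proof}
If $k\geq3$ then $\Phi_k(\ell)\geq(\ell-1)^2$, and the upper density is $O(1/t)$. It remains to count the integers $m=(\ell+a)r\leq x$ with $a=\pm1$ and $\ell>t$, as $x\to\infty$.

\textbf{Case 1:} $\ell>x^{1/3}$. Let $\nu(m)$ count the prime factors of $m$ with multiplicity. By the Hardy--Ramanujan theorem, all but $o(x)$ integers $m\leq x$ have $\nu(m)\leq\beta\log\log x$. By \eqref{means} and \eqref{etaid}, the number of these in Case 1 is at most
\[
z^{-\beta\log\log x}\sum_{r\leq2x^{2/3}}z^{\nu(r)}\sum_{\ell\leq2x/r}z^{\nu(\ell+a)}
\ll x(\log x)^{z-2-\beta\log z}\sum_{r\leq x}\frac{z^{\nu(r)}}{r}\ll\frac{x}{(\log x)^\eta}.
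\]
So Case 1 contributes $o(x)$.

\textbf{Case 2:} $\ell\leq x^{1/3}$. Put $t_j:=\exp(e^j)$. Then $t_j<\ell\leq t_{j+1}$ for some $j\geq\lfloor\log\log t\rfloor$. Fix $j$, and let $\nu_j(m)$ count the prime factors $p\leq t_j$ of $m$ with multiplicity. The function $\beta^{\nu_j}$ is the convolution of $1$ with a nonnegative function, so the number of $m\leq x$ with $\nu_j(m)>\beta j$ is at most
\[
\beta^{-\beta j}\sum_{m\leq x}\beta^{\nu_j(m)}\leq x\,\beta^{-\beta j}\prod_{p\leq t_j}\frac{1-1/p}{1-\beta/p}\ll xe^{-\eta j}.
\]
For the other $m$, note that $x/(\ell+a)>t_j$, and that $f:=z^{\nu_j}$ has $\Pi_f(u)\ll e^{(z-1)j}$ for $u\geq t_j$. By \eqref{means} and partial summation, their number is at most
\begin{align*}
z^{-\beta j}\sum_{\substack{t_j<\ell\leq t_{j+1}\\ \ell\leq x^{1/3}}}f(\ell+a)\sum_{r\leq x/(\ell+a)}f(r)
&\ll x\,z^{-\beta j}e^{(z-1)j}\sum_{t_j<\ell\leq t_{j+1}}\frac{f(\ell+a)}{\ell}\\
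&\ll x\,z^{-\beta j}e^{2(z-1)j}=xe^{-\eta j}.
\end{align*}
Summing over $j$ gives $O(x(\log t)^{-\eta})$.
\end{proof}

\subsection{The proof of Theorem \ref{rings}}
Let $c_0:=[\prod_\ell\Gamma_\ell:\Gamma]$, which is finite by R1. Let $H\subseteq\Gamma$ be open of index dividing $m$, and let $\Sigma$ be the set of primes with $e_\ell(H_\ell)>1$. Since $H\subseteq\prod_\ell H_\ell$, the product
\[
s:=\prod_{\ell\in\Sigma}[\Gamma_\ell:H_\ell]
\]
divides $c_0m$. By Lemma \ref{poly} we have $e(H)\leq s^{c_2}$. In particular $e_\rho(m)$ is finite.

Now suppose $e(H)>y$ with $y$ large, and define $t$ by $\log t=\log y/(\log\log y)^2$. If $\Sigma$ contains a prime $\ell>t$, then Lemma \ref{divis} gives $\Phi_k(\ell)\mid c_0c_1m$ for some $k\leq c_1$. By Lemma \ref{EW} and \eqref{dilate}, the integers $m$ for which this can happen have upper density
\[
\ll(\log t)^{-\eta}\leq(\log y)^{-\eta}\log\log y.
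\]

Otherwise every prime factor of $s$ divides $\ell\cdot\#\GL_n(\F_\ell)$ for some $\ell\leq t$, and so is at most $w:=t^n$. Then $c_0m$ has a divisor $s>y^{1/c_2}$ with no prime factor above $w$. Put $\kappa:=1/\log w$. The sum of $1/s$ over all such $s$ is at most
\[
y^{-\kappa/c_2}\prod_{p\leq w}(1-p^{\kappa-1})^{-1}\ll\exp\left(-\frac{(\log\log y)^2}{nc_2}\right)\log w\ll\frac1{\log y}.
\]
By \eqref{dilate}, these $m$ have upper density $O(1/\log y)$. This proves Theorem \ref{rings}.

\section{Part Two of the Proof: Returning to the Varieties}\label{parttwo}
Fix $X_0$, $K$ and $\rho=\sigma\oplus\tau\oplus\mathbf{1}$ as in Theorem \ref{input}. Let $r$ be the rank of $\Theta:=\Theta(X_0)$.

\subsection{Separating the transcendental part from the invariants}
The trivial summand was included in $\rho$ for the sake of the following lemma.

\begin{lemma}\label{projector}
There is an $M_2\in\Z^+$ such that, for every $\ell$, the ring $\Z_\ell[\Gamma_\ell]$ contains an element which acts as $0$ on $\tau$ and as $M_2$ on $\mathbf{1}$.
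\end{lemma}

\begin{proof}
Let $R:=\Z_\ell[\tau_\ell(G_K)]$, and let $I\subseteq R$ be the ideal spanned by the elements $\tau_\ell(g)-1$. Then $R/I\cong\Z_\ell/J_\ell$ for an ideal $J_\ell$. If $M\in J_\ell$, we can write $M=\sum_ia_i(\tau_\ell(g_i)-1)$ in $R$, and then $M-\sum_ia_i(\rho_\ell(g_i)-1)$ acts as $0$ on $\tau$ and as $M$ on $\mathbf{1}$. So it suffices to show that $J_\ell\neq0$ for all $\ell$, and that $J_\ell=\Z_\ell$ for almost all $\ell$. Observe that $R$ embeds in $(\Theta\otimes\Z_\ell)^r$ as a $G_K$-module, and that $G_K$ acts trivially on $R/I$.

If $J_\ell=0$, then $\Theta\otimes\Q_\ell$ has a trivial composition factor. It is semisimple by R2, so it has a nonzero invariant vector. By \eqref{kummer}, this contradicts the finiteness of $\Br(\overline{X}_0)^{G_K}$ \cite{SZ08}.

If $J_\ell\neq\Z_\ell$, then $\Theta/\ell\Theta$ has a trivial composition factor. Suppose $\ell$ is large. By Lemmas \ref{liespan} and \ref{divis}, the groups $G_K$ and $\cG_\ell(\Fb_\ell)$ have the same stable subspaces in $\Theta\otimes\Fb_\ell$. Jantzen \cite{Jan97} proved that in characteristic $\ell$, every algebraic representation of a connected reductive group of dimension at most $\ell$ is semisimple. Hence $G_K$ has a nonzero invariant vector in $\Theta\otimes\Fb_\ell$, and so in $\Theta/\ell\Theta$. Thus $\ell$ divides $\#\Br(\overline{X}_0)^{G_K}$, which leaves finitely many $\ell$.
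\end{proof}

\subsection{Passing to a subgroup}

\begin{lemma}\label{transfer}
There is a $c_3\in\Z^+$ with the following property. For each $X_{/L}\in\cI(X_0)$ there is a finite extension $L'$ of $KL$, with $[L':K]$ dividing $c_3[L:\Q]$, such that every morphism of Hodge structures $\Lambda(X)_\Q\to\Lambda(X_0)_\Q$ commutes with $G_{L'}$ after tensoring with any $\Q_\ell$.
\end{lemma}

\begin{proof}
Let $V$ be the $\Q$-vector space of these morphisms. Its dimension $v$ depends only on $X_0$. The group $G_{KL}$ acts on $V$ through a finite quotient, compatibly with its action on $\ell$-adic cohomology. For abelian varieties this is clear, as $V=\mathrm{Hom}(\Xb,\overline{X}_0)\otimes\Q$. For K3 surfaces it holds because Hodge classes on a product of K3 surfaces are absolute Hodge (II, Theorem 6.25 and Proposition 6.26 \cite{DMOS82}), and Galois acts on absolute Hodge classes through a finite quotient (I, Proposition 2.9 \cite{DMOS82}).

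Let $L'$ be the field cut out by this action. By Minkowski's lemma, $[L':KL]$ divides $c_3:=\#\GL_v(\F_3)$. Since $K/\Q$ is Galois, $[KL:K]=[L:K\cap L]$ divides $[L:\Q]$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}
Let $X_{/L}\in\cI(X_0)$ with $[L:\Q]=d$, and let $L'$ be as in Lemma \ref{transfer}. Choose an isomorphism of Hodge structures $\Lambda(X)_\Q\cong\Lambda(X_0)_\Q$. It lets us view $\Lambda(X)$ as a lattice in $\Lambda(X_0)_\Q$, and $\Theta(X)$ as a lattice in $\Theta_\Q$, compatibly with $G_{L'}$. It also shows that $G_{L'}$ acts trivially on $\NS(\Xb)$. Put
\[
H:=\rho(G_{L'})\qquad\text{and}\qquad N:=M_1M_2\,e(H)\leq M_1M_2\,e_\rho(c_3d).
\]
We make two observations.
\begin{enumerate}[(a)]
\item \textit{The lattice $\Lambda(X)$ is stable under $N\cO$.} Indeed, $N\cO\subseteq\Z_\ell[\sigma_\ell(G_{L'})]$ by Theorem \ref{input} and the definition of $e(H)$, and this ring preserves $\Lambda(X)\otimes\Z_\ell$ for every $\ell$.
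\item \textit{The integer $N$ kills the invariants of every subquotient of the $\Z_\ell[G_{L'}]$-module $\Theta\otimes\Q_\ell$.} Indeed, by Lemma \ref{projector} there are $g_i\in G_{L'}$ and $a_i\in\Z_\ell$ with $\sum a_i\tau_\ell(g_i)=0$ and $\sum a_i=N$. The operator $\sum a_ig_i$ is zero on the subquotient, and it multiplies each invariant element by $N$.
\end{enumerate}
From (b) and \eqref{kummer} we get $\#\Br(\Xb)^{G_L}\leq N^r$, so that
\begin{equation}\label{Bbound}
B_{\cI(X_0)}(d)\leq\bigl(M_1M_2\,e_\rho(c_3d)\bigr)^r.
\end{equation}
Together with Theorem \ref{rings} and \eqref{dilate}, this proves the upper bound in Theorem \ref{rate}.

Given $\epsilon>0$, choose $y$ so large that $S:=\{d:e_\rho(c_3d)>y\}$ has $\ud(S)\leq\epsilon$. Then \eqref{Bbound} proves part 2 of Theorem \ref{main}.

For part 1, assume $d\notin S$. Then $N$ divides a fixed integer $N_0$, and by (a) the lattice $\Lambda(X)$ is a module over the fixed order $\Z+N_0\cO$ of the semisimple algebra $\cO_\Q$. By the Jordan--Zassenhaus theorem, such lattices in $\Lambda(X_0)_\Q$ lie in finitely many isomorphism classes of modules. An isomorphism between two of them is $\cO_\Q$-linear, so it respects Hodge structures. Hence there are finitely many possibilities for the integral Hodge structure $\Lambda(X)$. For abelian varieties this determines $X_\C$, and hence $\Xb$, so we are done.

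For K3 surfaces we must also control the intersection form. Let $T\subseteq\Lambda(X)$ be the transcendental lattice, with its form $\psi$. As a Hodge structure, $T$ is determined by $\Lambda(X)$, so we may assume that it is fixed. Since $\Lambda(X)$ is unimodular, the dual lattice $T^*$ is $\Theta(X)$, and there is an isomorphism of Galois modules
\[
T^*/T\cong\NS(\Xb)^*/\NS(\Xb).
\]
The group $G_{L'}$ acts trivially on the right side. By (b), the discriminant of $\psi$ therefore has absolute value at most $N_0^r$.

Let $\psi_0$ be one form on $T$ which occurs in this way, and let $D_0$ be its discriminant. The Hodge endomorphisms of $T_\Q$ form a number field \cite{Zar83}. Let $F$ be the subfield of elements which are self-adjoint for $\psi_0$, and let $\mathfrak{o}:=F\cap\End(T)$, an order in $F$. Any other form which occurs is $\psi(u,u')=\psi_0(au,u')$ for some $a\in F^\times$. Integrality of $\psi$ gives $D_0a\in\mathfrak{o}$, and the bound on the discriminant bounds the norm of $a$. So there are finitely many possibilities for $a$ up to $\mathfrak{o}^\times$, and hence up to squares of units, as $\mathfrak{o}^\times$ is finitely generated. Multiplying $a$ by the square of a unit does not change the Hodge isometry class of $(T,\psi)$. Thus only finitely many such classes occur.

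Finally, only finitely many complex projective K3 surfaces have a given transcendental lattice up to Hodge isometry (Section 5 of \cite{BM01}). This completes the proof of Theorem \ref{main}.

\section{The Exponent Is Sharp}\label{sharp}
It remains to prove the lower bound in Theorem \ref{rate}. We use the fundamental lemma of the sieve and the Bombieri--Vinogradov theorem, for which see \cite{FI10}.

\begin{lemma}\label{lower}
Fix an even $q\in\Z^+$. For large $y$, the integers divisible by $\ell+1$ for some prime $\ell>y$ with $\ell\equiv-1\pmod q$ have lower density at least $(\log y)^{-\eta}(\log\log y)^{-O(1)}$.
\end{lemma}

\begin{proof}
Put $\lambda:=\log\log y$, $w:=y^{1/\lambda^2}$ and $k:=\lfloor\beta\lambda\rfloor$, so that $2^k\asymp\log y$. Call an integer \textit{rough} if it has no prime factor $p\leq w$. For $a\leq y^{1/10}$, let $\cB_a$ be the set of rough $b\in(y,y^2]$ for which $qab-1$ is prime. Call $a$ \textit{good} if $\sum_{b\in\cB_a}1/b\geq1/\log y$, and \textit{bad} otherwise.

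\textbf{Step 1:} \textit{few $a$ are bad.} Let $\ell$ run over the primes in $(y^{6/5},y^2]$, and define $\Delta(j)$ by
\[
\sum_{\ell\equiv-1\ (\mathrm{mod}\ j)}\frac1\ell=\frac1{\varphi(j)}\sum_\ell\frac1\ell+\Delta(j).
\]
We sift the integers $b=(\ell+1)/qa$, weighted by $1/\ell$, by the primes $p\leq w$. The local density at $p$ is $1/p$ if $p\mid qa$ and $1/(p-1)$ otherwise. Since $1/b\geq a/\ell$, the fundamental lemma gives
\[
\frac1a\sum_{b\in\cB_a}\frac1b\geq\frac{c_4}{a\log w}-\sum_{j\leq y^{1/10}}|\Delta(qaj)|
\]
with $c_4=c_4(q)>0$. For a bad $a$, the last sum is thus at least $1/(a\log y)$. On the other hand $\sum_{a,j\leq y^{1/10}}|\Delta(qaj)|\ll(\log y)^{-3}$, by the Bombieri--Vinogradov theorem and partial summation, with Cauchy--Schwarz to remove the divisor function. Hence
\begin{equation}\label{bad}
\sum_{a\text{ bad}}\frac1a\ll(\log y)^{-2}.
\end{equation}

\textbf{Step 2:} \textit{the small prime factors.} Let $\cS$ be the set of products of $k$ distinct primes $p\leq w$. Its elements are at most $y^{1/10}$. Choosing the primes one at a time and using Stirling's formula and \eqref{etaid}, we find that
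\[
\sum_{s\in\cS}\frac1s\geq\frac{(\lambda-O(\log\lambda))^k}{k!}\geq(\log y)^{1-\eta}\lambda^{-O(1)}.
\]
Let $\cM_s$ consist of the integers which equal $qs$ times a rough number. These sets are disjoint and periodic, and $\cM_s$ has density $\asymp1/(s\log w)$. By \eqref{bad}, the union of the $\cM_s$ over those $s\in\cS$ with no bad divisor has density at least $(\log y)^{-\eta}\lambda^{-O(1)}$.

\textbf{Step 3:} \textit{a second moment.} Fix such an $s$. For $m\in\cM_s$, let $Z(m)$ be the number of pairs $(a,b)$ with $a\mid s$, $b\in\cB_a$ and $b\mid m$. If $Z(m)>0$ then $m$ has the property in the lemma, with $\ell=qab-1$. A rough $b$ divides a proportion $1/b$ of $\cM_s$. So the mean of $Z$ on $\cM_s$ is at least $2^k/\log y\gg1$, and the mean of $Z^2$ is
\begin{equation}\label{second}
\sum_{a,a'\mid s}\ \sum_{b\in\cB_a,\ b'\in\cB_{a'}}\frac1{\mathrm{lcm}(b,b')}.
\end{equation}

Let $0\leq i\leq2$, and let $A_1,\ldots,A_i\leq y^3$ be distinct positive integers. Applying the upper bound sieve on dyadic intervals above $w$ shows that the sum of $1/v$, over rough $v\in(1,y^2]$ with $A_1v-1,\ldots,A_iv-1$ all prime, is at most $\lambda^{O(1)}(\log y)^{-i}$.

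In \eqref{second}, write $b=gh$ and $b'=gh'$ with $g=\gcd(b,b')$, so that the summand is $1/ghh'$. Sum first over whichever of $h,h'$ exceed $1$, and then over $g$. The condition that $qab-1$ be prime is used in the sum over $h$ if $h>1$, and in the sum over $g$ otherwise; likewise for $qa'b'-1$. For fixed $a,a'$, the terms with $(a,b)\neq(a',b')$ then contribute at most $\lambda^{O(1)}(\log y)^{-2}$. For fixed $a$, the terms with $(a,b)=(a',b')$ contribute at most $\lambda^{O(1)}(\log y)^{-1}$. Since $s$ has $2^k\asymp\log y$ divisors, \eqref{second} is at most $\lambda^{O(1)}$.

By Cauchy--Schwarz, $Z$ is positive on a proportion at least $\lambda^{-O(1)}$ of $\cM_s$. Combined with Step 2, this proves the lemma.
\end{proof}

Now let $X_0$ be a K3 surface of Picard rank $20$ or an abelian surface of Picard rank $4$, with $K$ as in Theorem \ref{input}. Its transcendental lattice $T$ is definite of rank $2$, say of determinant $D$. Let $\ell\equiv-1\pmod{4D}$ be prime. Then $\Theta/\ell\Theta=T/\ell T$, and this quadratic space is anisotropic because $-D$ is not a square modulo $\ell$. The group $G_K$ preserves the form, and it acts with determinant $1$ by R2. It therefore acts on $\Br(\overline{X}_0)[\ell]$ through $\mathrm{SO}(T/\ell T)$, a group of order $\ell+1$.

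It follows that for every multiple $m$ of $\ell+1$ there is an extension $L/K$ of degree $m$ for which $G_L$ fixes $\Br(\overline{X}_0)[\ell]$. Thus $B_{\cI(X_0)}([K:\Q]m)\geq\ell^2$. By Lemma \ref{lower} with $q=4D$, the lower density of $D_y$ is at least $(\log y)^{-\eta-o(1)}$. This completes the proof of Theorem \ref{rate}.

\end{document}
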